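\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Factors of $(-\beta)$-shifts]{A short proof of intrinsic ergodicity for factors of $(-\beta)$-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shinoda and Yamamoto determined the bases $\beta$ for which all subshift factors of the $(-\beta)$-shift are intrinsically ergodic. We give a short, self-contained proof of their theorem, including the Gibbs property and the equidistribution of periodic points. Specification holds for the words that do not end in a long prefix of the expansion of $1$, and a geometric series bounds the number of remaining words. No graph presentation or decomposition of the language is needed.
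\end{abstract}

\maketitle

\section{Introduction}

Expansions in a real base $\beta>1$ go back to R\'enyi \cite{R}, and their counterparts in base $-\beta$ to Ito and Sadahiro \cite{IS}. In the normalization of Liao and Steiner \cite{LS}, the latter are generated by
\[
T_{-\beta}\colon(0,1]\to(0,1],\qquad T_{-\beta}(x)=\lfloor\beta x\rfloor+1-\beta x .
\]
The closure of the set of digit sequences is the $(-\beta)$-shift $\Sigma_{-\beta}$.

A system is \emph{intrinsically ergodic} if it has exactly one measure of maximal entropy. By Bowen's theorem \cite{Bow}, this is true of subshifts with specification and of their subshift factors. Climenhaga and Thompson \cite{CT,CT2} replaced specification by a decomposition of the language into good words and obstructions of small entropy, and so obtained the same conclusion for $\beta$-shifts. Their method was later applied to certain shifts of quasi-finite type \cite{C} and to transitive piecewise monotonic maps \cite{STY}. For negative bases, Shinoda and Yamamoto used it to prove the following dichotomy. We write $\gamma=\frac{1+\sqrt5}{2}$.

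\begin{maintheorem}[\cite{SY}]\label{A}
Let $\beta>1$, and let $d_{-\beta}(1)$ be the $(-\beta)$-expansion of $1$.
\begin{enumerate}
\item If $\beta\ge\gamma$ and $d_{-\beta}(1)$ is not periodic with odd period, then each subshift factor $X$ of $\Sigma_{-\beta}$ is intrinsically ergodic. Its measure of maximal entropy has the Gibbs property on a collection $\cG\subset\cL(X)$, and it is the weak* limit of
\begin{equation}\label{per}
\mu_n=\frac1{\#\Per(n)}\sum_{x\in\Per(n)}\delta_x,\qquad \Per(n)=\{x\in X:\sigma^nx=x\}.
\end{equation}
\item For every other $\beta>1$, some subshift factor of $\Sigma_{-\beta}$ is not intrinsically ergodic.
\end{enumerate}
\end{maintheorem}

We obtain the Gibbs property on each member of an explicit increasing sequence of collections $\cG^L$. They exhaust $\cL(X)$, and the proportion of $n$-letter words outside $\cG^L$ tends to $0$ as $L\to\infty$, uniformly in $n$.

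\begin{rem}
The proof in \cite{SY} builds a countable graph from the alternating order of \cite{IS}. Its main step is an estimate, through powers of an adjacency matrix, of the number of paths that avoid the first $L$ vertices. It also uses the topological exactness theorem of \cite{LS}, a separate argument for sofic shifts, and the theorems of \cite{CT,CT2}.

Our proof uses none of these results and rests on two inequalities. First, a bad word is a shorter word followed by a long prefix of \emph{one} fixed sequence. This gives the recursive bound \eqref{key}, which replaces the decomposition and the path count. Second, if some word had no continuation after which every word is allowed, then comparing lengths of intervals would give $\beta\le1+1/\beta$ (Lemma \ref{full}). This replaces topological exactness and explains the threshold $\gamma$. Only the textbook facts listed in \S2 are assumed.
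\end{rem}

\begin{rem}
Several ingredients are borrowed. The good words are those of \cite{SY}, and so are the two obstructions behind part (2). Follower intervals are due to Hofbauer \cite{H}. Lemma \ref{suffix} is a version of \cite[Lemma 4.1]{SY}, proved by Buzzi's connectedness argument for left constraints \cite{Buz}. Lemma \ref{full} is related to the exactness theorem of \cite{LS} and to the codes constructed in \cite{N}.

Theorem \ref{crit} can also be deduced from \cite{CT2} (see Remark \ref{dec}), and our direct proof follows the outline of Bowen and Climenhaga--Thompson. Its entropy estimate goes back to Adler and Weiss; see \cite[\S3]{CT3}. Pavlov \cite{P} uses a count like \eqref{key} for forbidden words, and proves uniqueness by joining words typical for two different measures. A similar use of a two-word Gibbs bound appears in \cite[Proposition 4.8]{C2}, following Pacifico, Yang and Yang.
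\end{rem}

\section{Preliminaries}

A \emph{subshift} is a nonempty closed set $X$ of one-sided sequences over a finite alphabet with $\sigma X\subset X$, where $\sigma$ is the shift. A \emph{subshift factor} of $X$ is a subshift that is the image of $X$ under a continuous map commuting with $\sigma$. The cylinder $[w]$ consists of the points of $X$ beginning with the word $w$. The language $\cL=\cL(X)$ is the set of nonempty words with $[w]\neq\emptyset$. For a collection $\cD$ of words, $\cD_n$ denotes those of length $n$. For an invariant probability measure $\nu$, put $H_n(\nu)=-\sum_{w\in\cL_n}\nu[w]\log\nu[w]$.

We use the following facts from \cite{W}.
\begin{itemize}
\item The sequences $\frac1n\log\#\cL_n$ and $\frac1nH_n(\nu)$ converge to their infima, which are $\htop(X)$ and $h(\nu)$. Thus $h(\nu)\le\htop(X)$, and $\nu$ is a \emph{measure of maximal entropy} if equality holds.
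\item The entropy of $\nu$ is the average of the entropies of its ergodic components. So if there are two measures of maximal entropy, there are two ergodic ones.
\item Birkhoff averages of a bounded measurable function converge almost everywhere and in $L^1$ to an invariant function.
\end{itemize}

\begin{defi}
A collection $\cG\subset\cL$ has \emph{(Per)-specification} with gap $t$ if for any $m\ge1$ and $w^1,\dots,w^m\in\cG$ there are words $v^1,\dots,v^m$ of length $t$ with $(w^1v^1\cdots w^mv^m)^\infty\in X$. We say that this point \emph{glues} $w^1,\dots,w^m$.
\end{defi}

\begin{defi}
An invariant measure $\mu$ has the \emph{Gibbs property} on $\cG$ if, for some $K>1$, the quantity $\mu[w]e^{|w|\htop(X)}$ is at most $K$ for all $w\in\cL$ and at least $K^{-1}$ for all $w\in\cG$.
\end{defi}

\begin{defi}
For $c\in X$ and $L\ge1$, let
\[
\cG^L=\cG^L(X,c)=\{w\in\cL:\ w\text{ does not end with }c_1\cdots c_k\text{ for any }k\ge L\}.
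\]
We say that $X$ has \emph{specification away from $c$} if every $\cG^L$ has (Per)-specification, with a gap $t_L$ that may depend on $L$.
\end{defi}

The collections $\cG^L$ increase with $L$, and $\cG^L$ contains every word of $\cL$ shorter than $L$.

\begin{lem}\label{factor}
Let $\pi\colon Y\to X$ be a factor map between subshifts. If $Y$ has specification away from $c$, then $X$ has specification away from $\pi(c)$.
\end{lem}

\begin{proof}
By continuity there is $r\ge0$ such that $\pi(y)_i$ is a fixed function of $y_i\cdots y_{i+r}$. Given $w\in\cG^L(X,\pi(c))$, choose $u\in\cL(Y)$ of length $|w|+r$ with $\pi[u]\subset[w]$. If $u$ ended with $c_1\cdots c_{k+r}$ for some $k\ge L$, then $w$ would end with the first $k$ letters of $\pi(c)$. Hence $u\in\cG^{L+r}(Y,c)$. To glue words of $\cG^L(X,\pi(c))$, glue these lifts in $Y$ and apply $\pi$. The resulting gap is $t_{L+r}+r$.
\end{proof}

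\begin{thm}\label{crit}
A subshift $X$ with specification away from a point $c$ is intrinsically ergodic. Its measure of maximal entropy has the Gibbs property on every $\cG^L$ and is the weak* limit of the measures \eqref{per}.
\end{thm}

\begin{proof}
The claim is trivial if $X$ is a single point, so assume it is not. Put $\lambda=e^{\htop(X)}$, $a_n=\#\cL_n$ and $a_0=1$.

\smallskip\noindent(\emph{Step} 1) \emph{Counting.}
Gluing $m$ words gives $(\#\cG^L_n)^m\le a_{m(n+t_L)}$. Letting $m\to\infty$, we get
\[
\#\cG^L_n\le\lambda^{n+t_L}.
\]
Taking $n$ with $a_n\ge2$ and $L=n+1$ shows that $\lambda>1$. Hence $\epsilon_L:=\sum_{k\ge L}\lambda^{-k}$ tends to $0$.

A word of $\cL_n\setminus\cG^L$ has the form $uc_1\cdots c_k$ with $L\le k\le n$, and there are at most $a_{n-k}$ choices for $u$. Therefore
\begin{equation}\label{key}
\#(\cL_n\setminus\cG^L)\le\sum_{k=L}^na_{n-k}.
\end{equation}
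Choose $L_0$ with $\epsilon_{L_0}\le\frac12$ and put $C=2\lambda^{t_{L_0}}$. If $a_j\le C\lambda^j$ for all $j<n$, then $a_n\le\lambda^{n+t_{L_0}}+C\epsilon_{L_0}\lambda^n\le C\lambda^n$. By induction and \eqref{key}, for all $n$ and $L$,
\begin{equation}\label{count}
\lambda^n\le a_n\le C\lambda^n,\qquad \#(\cL_n\setminus\cG^L)\le C\epsilon_L\lambda^n .
\end{equation}
Put $\delta=1/(8C^2)$, fix any $L$ with $C\epsilon_L\le\delta$, and write $\cG=\cG^L$ and $t=t_L$. In particular $\#\cG_n\ge\lambda^n/2$ for all $n\ge1$.

\smallskip\noindent(\emph{Step} 2) \emph{Gibbs bounds.}
Each word of $\cG_{N-t}$ begins a point of $\Per(N)$, so for $N>t$,
\[
\tfrac12\lambda^{N-t}\le\#\Per(N)\le C\lambda^N .
\]
Let $\mu$ be any weak* limit point of the invariant measures $\mu_N$. For $N\ge|w|$, the cylinder $[w]$ contains at most $a_{N-|w|}$ points of $\Per(N)$. Hence
\begin{equation}\label{upper}
\mu[w]\le2C\lambda^{t-|w|}\qquad(w\in\cL).
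\end{equation}
This gives $H_n(\mu)\ge n\log\lambda-\log(2C\lambda^t)$, so $\mu$ has maximal entropy.

For $u,w\in\cG$, let $E(u,w)=[u]\cap\sigma^{-(|u|+t)}[w]$. For large $N$, glue $u,w,z$ with $z\in\cG_{N-|u|-|w|-3t}$. Different words $z$ give different points of $\Per(N)\cap E(u,w)$, so
\begin{equation}\label{lower}
\mu(E(u,w))\ge(2C)^{-1}\lambda^{-3t-|u|-|w|}.
\end{equation}
Taking $w\in\cG_1$ gives $\mu[u]\ge(2C)^{-1}\lambda^{-3t-1-|u|}$. Together with \eqref{upper}, this is the Gibbs property on $\cG^L$. It holds for all large $L$, and hence for all $L$.

\smallskip\noindent(\emph{Step} 3) \emph{Uniqueness.}
Let $\nu$ have maximal entropy, and suppose that the cylinders of $\cD\subset\cL_n$ have total $\nu$-measure $q\ge\frac12$. Splitting the sum $H_n(\nu)$ over $\cD$ and its complement gives
\[
n\log\lambda\le H_n(\nu)\le\log2+q\log\#\cD+(1-q)\log(C\lambda^n).
\]
Thus $\#\cD\ge(2C)^{-1/q}\lambda^n\ge2\delta\lambda^n$, and \eqref{count} yields
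\begin{equation}\label{typical}
\#(\cD\cap\cG)\ge\delta\lambda^n .
\end{equation}

Suppose that $\nu_1\ne\nu_2$ are ergodic measures of maximal entropy. Choose a word $z$ with $\eta:=\frac13|\nu_1[z]-\nu_2[z]|>0$. Let $g_n(x)$ be the number of occurrences of $z$ in $x_1\cdots x_n$, divided by $n$. It differs from the Birkhoff average of $\mathbf 1_{[z]}$ by at most $|z|/n$.

For $i=1,2$, let $\cD^i_n$ be the set of words in $\cL_n$ on whose cylinders $|g_n-\nu_i[z]|\le\eta$. By the ergodic theorem for $\nu_i$, the bound \eqref{typical} applies to $\cD^i_n$ once $n$ is large. The sets $E(u,w)$ with $u\in\cD^1_n\cap\cG$ and $w\in\cD^2_n\cap\cG$ are pairwise disjoint, and $|g_n-g_n\circ\sigma^{n+t}|\ge\eta$ on each of them. By \eqref{lower},
\[
\|g_n-g_n\circ\sigma^{n+t}\|_{L^1(\mu)}\ge\eta\,\delta^2(2C)^{-1}\lambda^{-3t}\qquad\text{for all large }n .
\]
But $g_n$ converges in $L^1(\mu)$ to an invariant function $g$, so the left side is at most $2\|g_n-g\|_{L^1(\mu)}\to0$. This contradiction proves uniqueness. By Step 2, every limit point of $(\mu_N)$ is the unique measure of maximal entropy, so the sequence converges to it.
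\end{proof}

\section{$(-\beta)$-shifts}

Fix $\beta>1$, and write $T=T_{-\beta}$ and $A=\{1,\dots,\lfloor\beta\rfloor+1\}$. The \emph{$(-\beta)$-expansion} of $x\in(0,1]$ is the sequence $d(x)=d_{-\beta}(x)\in A^{\mathbb N}$ whose $k$th letter is $\lfloor\beta T^{k-1}x\rfloor+1$. The subshift $\Sigma_{-\beta}$ is the closure of the set of expansions, so its language $\cL$ consists of their prefixes. Put $b=d(1)$, so that $b_1=\lfloor\beta\rfloor+1$.

For $a\in A$ let $f_a(x)=a-\beta x$. For $w=w_1\cdots w_n$ let $f_w=f_{w_n}\circ\cdots\circ f_{w_1}$, an affine map of slope $(-\beta)^n$. The empty word gives the identity. The first digit of $x$ is the unique $a$ with $f_a(x)\in(0,1]$. Hence, for $x\in(0,1]$,
\[
d(x)\text{ begins with }w\iff f_{w_1\cdots w_k}(x)\in(0,1]\quad(1\le k\le n),
\]
and in that case $T^nx=f_w(x)$.

It follows that points sharing their first $n$ digits lie within $\beta^{-n}$ of each other. So $d$ is injective, and $\sigma^nb=b$ if and only if $T^n1=1$. The fixed point $p=1/(\beta+1)$ of $f_1$ has expansion $1^\infty$.

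Part (1) of Theorem \ref{A} will follow from the next result, which is proved in \S5.

\begin{maintheorem}\label{B}
If $\beta\ge\gamma$ and $b$ is not periodic with odd period, then $\Sigma_{-\beta}$ has specification away from $b$.
\end{maintheorem}

\section{Follower intervals of $(-\beta)$-shifts}

In this section we assume that $T^n1\ne1$ for every odd $n$. For a word $w$ over $A$, possibly empty, define the open intervals
\[
I(w)=\{x:f_{w_1\cdots w_k}(x)\in(0,1)\text{ for }0\le k\le|w|\},\qquad J(w)=f_w(I(w)).
\]
Both lie in $(0,1)$ and may be empty. Directly from the definition, for words $u,v$ and a letter $a$,
\begin{equation}\label{rec}
J(uv)=f_v\bigl(J(u)\cap I(v)\bigr),\qquad J(ua)=\bigl(a-\beta J(u)\bigr)\cap(0,1).
\end{equation}
In particular, $J(uv)$ depends only on $J(u)$ and $v$.

Call $u$ \emph{full} if $J(u)=(0,1)$. If $u$ is full then $J(uv)=J(v)$, so concatenations of full words are full. Every letter other than $b_1$ is full, including the letter $1$, while $J(b_1)=(T1,1)$.

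\begin{lem}\label{lang}
A nonempty word $w$ belongs to $\cL$ if and only if $J(w)\neq\emptyset$.
\end{lem}

\begin{proof}
The expansion of any point of $I(w)$ begins with $w$. Conversely, suppose that $d(x)$ begins with $w$. The times $k\in\{0,\dots,|w|\}$ with $T^kx=1$ all have the same parity, since $1$ has no odd period. So we can choose the sign of a small $\eta\neq0$ to make $(-\beta)^k\eta<0$ at all these times. Then $f_{w_1\cdots w_k}(x+\eta)=T^kx+(-\beta)^k\eta\in(0,1)$ for $0\le k\le|w|$, that is, $x+\eta\in I(w)$.
\end{proof}

\begin{lem}\label{suffix}
Every $w\in\cL$ ends with a prefix $u$ of $b$, possibly empty, such that $J(w)=J(u)$.
\end{lem}

\begin{proof}
Write $w=av$ with $a\in A$. By induction on $|w|$, it suffices to show that $J(av)=J(v)$ unless $av$ is a prefix of $b$. By \eqref{rec} and Lemma \ref{lang}, the interval $I(v)$ meets $J(a)$, and $J(av)=J(v)$ if $I(v)\subset J(a)$. If this inclusion fails, then $a=b_1$ and $I(v)$ contains the endpoint $T1$ of $J(b_1)$. In that case $d(T1)=\sigma b$ begins with $v$, so $b$ begins with $av$.
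\end{proof}

\begin{lem}\label{full}
If $\beta>\gamma$, then every $w\in\cL$ is a prefix of a full word.
\end{lem}

\begin{proof}
Suppose that no word beginning with $w$ is full. Let $\ell\in(0,1]$ be the supremum of the lengths $|J(u)|$ over all words $u\in\cL$ beginning with $w$. For such a word $u$, apply \eqref{rec} to the open interval $\beta J(u)\subset(0,\beta)$. This interval cannot contain two consecutive integers $a-1$ and $a$, for then $ua$ would be full. Two cases remain.

If it contains no integer, then $\beta|J(u)|=|J(ua)|\le\ell$ for some letter $a$.

If it contains exactly one integer $a$, write it as $(a-s,a+s')$ with $s,s'\in(0,1]$. Appending the letter $a+1$ to $u$ gives the interval $(1-s',1)$, so $s'\le\ell$. Appending $a$ gives $(0,s)$, and hence $J(ua1)=(1-\beta s,1)\cap(0,1)$. Since $ua1$ is not full, this interval has length $\beta s$, so $s\le\ell/\beta$.

In both cases $\beta|J(u)|\le\ell+\ell/\beta$. Taking the supremum over $u$ gives $\beta\le1+1/\beta$, that is, $\beta\le\gamma$.
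\end{proof}

\section{Proof of Theorem \ref{B}}

\noindent(\emph{Case} 1) $\beta>\gamma$.
Fix $L$. By Lemma \ref{suffix}, $J(w)$ takes at most $L$ values as $w$ ranges over $\cG^L(\Sigma_{-\beta},b)$. By Lemma \ref{full} and \eqref{rec}, for each of these values there is a word $v$ such that $wv$ is full whenever $J(w)$ has that value. Appending $1$'s preserves fullness, so we may give these finitely many words $v$ a common length $t_L$.

Now let $w^1,\dots,w^m\in\cG^L$, with corresponding words $v^1,\dots,v^m$. Every power of $w^1v^1\cdots w^mv^m$ is full, and so lies in $\cL$ by Lemma \ref{lang}. As $\Sigma_{-\beta}$ is closed, it contains $(w^1v^1\cdots w^mv^m)^\infty$.

\smallskip\noindent(\emph{Case} 2) $\beta=\gamma$.
Here $\Sigma_{-\beta}$ is the even shift, as is well known. Indeed, $A=\{1,2\}$ and $J(2)=(2-\gamma,1)=(p,1)$. By \eqref{rec}, the letter $1$ exchanges the intervals $(p,1)$ and $(0,p)$, while the letter $2$ keeps $(p,1)$ and sends $(0,p)$ to the empty set. So $\cL$ consists of the words containing no $21^j2$ with $j$ odd.

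Each word of $\cL$ becomes a concatenation of the blocks $2$ and $11$ after adding one suitable letter at each end. All concatenations of these blocks lie in $\cL$. Hence $\cL$ itself has (Per)-specification with gap $2$. \qed

\begin{rem}\label{dec}
Although we do not need it, the decomposition in \cite[Theorem B]{SY} follows quickly, in the manner of Buzzi's bound on entropy at infinity \cite{Buz}. Let $\cC$ be the set of concatenations of prefixes of $b$ of length at least $L$, including the empty concatenation. Removing such prefixes from the right end of a word for as long as possible leaves a word of $\cG^L$ or the empty word. A word of $\cL$ obtained by appending at most $M$ letters to a word of $\cG^L$ lies in $\cG^{L+M}$. Finally, $\#\cC_n\le\sum_{k=L}^n\#\cC_{n-k}$ for $n\ge1$. By induction, $\#\cC_n\le e^{\epsilon n}$ as soon as $\sum_{k\ge L}e^{-\epsilon k}\le1$. The same argument applies to any subshift with specification away from a point.
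\end{rem}

\section{Proof of Theorem \ref{A}}

\noindent(1) Let $\pi\colon\Sigma_{-\beta}\to X$ be a factor map onto a subshift. By Theorem \ref{B} and Lemma \ref{factor}, $X$ has specification away from $\pi(b)$. Theorem \ref{crit} gives all the assertions, with $\cG=\cG^L(X,\pi(b))$ for any $L$. If $X$ is not a single point, \eqref{count} shows that the proportion of $n$-letter words outside $\cG^L$ is at most $C\epsilon_L$. If $X$ is a single point, all these words have the Gibbs property trivially.

\medskip\noindent(2) It is enough to find a clopen set $U\subset\Sigma_{-\beta}$ with
\[
\sigma U\subset U,\qquad b\in U,\qquad 1^\infty\notin U .
\]
Given such a set, put $\pi(y)_k=2$ if $\sigma^{k-1}y\in U$, and $\pi(y)_k=1$ otherwise. The map $\pi$ is continuous and commutes with $\sigma$, so its image is a subshift factor. The image consists of nondecreasing sequences, so it has entropy zero. It contains the two fixed points $\pi(1^\infty)=1^\infty$ and $\pi(b)=2^\infty$, and each carries a measure of maximal entropy.

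\smallskip\noindent(\emph{Case} 1) $\beta<\gamma$.
Then $A=\{1,2\}$ and $2-\beta>p$. Choose $n\ge1$ with $\beta^{-n}<2-\beta-p$. If $d(x)$ began with $21^n$, we would have both $Tx\ge2-\beta$ and $|Tx-p|\le\beta^{-n}$, which is impossible. So $21^n\notin\cL$, and therefore $\sigma y\in[1^n]$ implies $y\in[1^n]$. Take $U=\Sigma_{-\beta}\setminus[1^n]$.

\smallskip\noindent(\emph{Case} 2) $\sigma^nb=b$ with $n$ odd.
If $d(x)$ begins with $b_1\cdots b_n$, then
\[
1\ge T^nx=T^n1+(-\beta)^n(x-1)=1+\beta^n(1-x),
\]
so $x=1$. Since expansions are dense in $\Sigma_{-\beta}$, the cylinder $[b_1\cdots b_n]$ equals $\{b\}$. Take $U=\bigcup_{i=0}^{n-1}\sigma^{-i}\{b\}$. This set is clopen and contains $b$. It is forward invariant because $\sigma^nb=b$, and it omits $1^\infty$ because $b_1\ge2$. \qed

\begin{thebibliography}{STY}

\bibitem[Bow]{Bow} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974), 193--202.

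\bibitem[Buz]{Buz} J. Buzzi, \emph{Subshifts of quasi-finite type}, Invent. Math. \textbf{159} (2005), 369--406.

\bibitem[C]{C} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. \textbf{364} (2018), 441--504.

\bibitem[C2]{C2} V. Climenhaga, \emph{Maximizing entropy for power-free languages}, arXiv:2507.18779.

\bibitem[CT]{CT} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. \textbf{192} (2012), 785--817.

\bibitem[CT2]{CT2} V. Climenhaga and D. J. Thompson, \emph{Equilibrium states beyond specification and the Bowen property}, J. Lond. Math. Soc. \textbf{87} (2013), 401--427.

\bibitem[CT3]{CT3} V. Climenhaga and D. J. Thompson, \emph{Beyond Bowen's specification property}, arXiv:2009.09256.

\bibitem[H]{H} F. Hofbauer, \emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, Israel J. Math. \textbf{34} (1979), 213--237.

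\bibitem[IS]{IS} S. Ito and T. Sadahiro, \emph{Beta-expansions with negative bases}, Integers \textbf{9} (2009), 239--259.

\bibitem[LS]{LS} L. Liao and W. Steiner, \emph{Dynamical properties of the negative beta-transformation}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1673--1690.

\bibitem[N]{N} F. Nguema Ndong, \emph{The $(-\beta)$-shift and associated zeta function}, arXiv:1701.00774.

\bibitem[P]{P} R. Pavlov, \emph{On subshifts with slow forbidden word growth}, arXiv:1912.06315.

\bibitem[R]{R} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem[STY]{STY} M. Shinoda, H. Takahasi and K. Yamamoto, \emph{Ergodic optimization for continuous functions on non-Markov shifts}, arXiv:2406.01123.

\bibitem[SY]{SY} M. Shinoda and K. Yamamoto, \emph{Intrinsic ergodicity for factors of $(-\beta)$-shifts}, arXiv:1810.11135.

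\bibitem[W]{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
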